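# The persistence probability of the Airy₁ process at every threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Liu determined the rate of decay, as $L\to\infty$, of the probability that the Airy₁ process stays below $c$ on $[0,L]$, for $c\ge 3/2$. They gave numerical evidence that the analytic continuation of their exponent is correct for all real $c$. We prove this. More precisely, we obtain an exact convergent series for the probability, valid for all $c\in\mathbb R$ and $L>0$. It gives the exponent, the constant prefactor and the sharp rate of convergence at every threshold.

## 1. Introduction and results

Let $\mathcal A_1$ be the Airy₁ process. We write the threshold as $c=s/2$ and set
$$P(s,L)=\mathbb P\big(\mathcal A_1(t)\le s/2\ \text{ for all } t\in[0,L]\big).$$
All functions below are written in the variable $s=2c$.

### Previous results

Quastel and Remenik [QR] expressed $P$ as a Fredholm determinant, which Ferrari and Frings [FF] studied numerically. The main theorem of Ferrari and Liu [FL] states that for $s\ge3$,
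$$P(s,L)=Ce^{-\kappa L+O(e^{-L})},\qquad \kappa=-2\sum_{n\ge1}n^{-5/3}\operatorname{Ai}'(n^{2/3}s).\tag{1.1}$$
The constant $C$ is not evaluated there. They also proved that $\lim L^{-1}\log P(s,L)$ exists for every $s$. They continued the series in (1.1) analytically to $s<0$ and compared the result with numerics, noting that their proof cannot reach negative thresholds.

Prolhac [P1] observed that the same continuation occurs in large deviations of periodic TASEP. Chen and Pu [CP] proved a Gumbel limit for the maximum of $\mathcal A_1$, and noted that the estimates of [FL] are uniform in $s\ge 3$. To our knowledge, the exponent has not been rigorously identified for any $s<3$.

### New results

For $s\in\mathbb R$ and $x>0$, let $k(x)$ be the unique positive root of
$$k^3+3sk=6\pi x.$$
Put $\lambda_n=k(n)^2$, $\mu_n=(6\pi n)^{2/3}$ and $\xi=(6\pi)^{-2/3}\zeta(\frac23)$, where $\zeta$ is the Riemann zeta function. Define
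$$\kappa(s)=-(6\pi)^{2/3}\zeta(-\tfrac23)-s-\xi s^2-\sum_{n\ge1}\Big(\lambda_n-\mu_n+2s-\frac{s^2}{\mu_n}\Big),\tag{1.2}$$
$$C(s)=\exp\int_s^\infty\frac{\kappa'(x)\,(1+\kappa'(x))}{2x}\,dx,\qquad \Delta(s)=\lambda_1+3s=\frac{6\pi}{\sqrt{\lambda_1}}>0.\tag{1.3}$$
Lemma 2.1 shows that $\kappa$ is real-analytic on $\mathbb R$ and equals the series in (1.1) for $s>0$. It also shows $\kappa'(0)=-1$, so the integrand in (1.3) is regular at $0$.

**Theorem 1.** *For every $s_0\in\mathbb R$, uniformly in $s\ge s_0$ and $L\ge1$,*
$$P(s,L)=C(s)\,e^{-\kappa(s)L}\big(1+O(e^{-\Delta(s)L})\big).$$
*The rate $\Delta(s)$ is optimal: for every $s$, the relative error is asymptotic to a strictly positive multiple of $e^{-\Delta(s)L}$ as $L\to\infty$.*

In particular, the persistence exponent is real-analytic, and at every threshold it is the analytic continuation proposed in [FL]. In the range $s\ge3$ of [FL] we have $\Delta(s)>9$, so the error term improves there too.

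Theorem 1 follows from an exact formula. For $n\ge1$ put
$$z_0=3s,\qquad z_{\pm n}=3s+\frac{\lambda_n}2\pm\frac i2\sqrt{3\lambda_n(\lambda_n+4s)},\qquad E(z)=e^{\xi z}\prod_{n\ge1}\Big(1+\frac z{\lambda_n}\Big)e^{-z/\mu_n},$$
$$A_n=\frac{\lambda_n+s}{2\lambda_nE'(-\lambda_n)^2},\qquad B_0=3E(3s)^2,\qquad B_j=\frac{2z_j}{z_j-s}E(z_j)^2\quad(j\ne0).$$
Define the following sum over finite sets, in which the empty term equals $1$:
$$D(s,L)=\sum_{\substack{I\subset\mathbb Z_{\ge1},\ J\subset\mathbb Z\\|I|=|J|}}\ \det\Big[\frac1{\lambda_n+z_j}\Big]_{n\in I,\,j\in J}^2\ \prod_{n\in I}A_ne^{-L\lambda_n}\prod_{j\in J}B_je^{-Lz_j}.\tag{1.4}$$
At the *exceptional* values $s=-(3\pi n)^{2/3}$, $n\ge1$, we have $z_n=z_{-n}=s$. The resulting singularity of $D$ is removable (Lemma 2.3), and we define $D$ there by continuity. For all other $s$ the series converges absolutely.

**Theorem 2.** *For every $s\in\mathbb R$ and $L>0$,*
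$$P(s,L)=C(s)\,e^{-\kappa(s)L}\,D(s,L).$$

We also obtain the behaviour at low thresholds.

**Theorem 3.** *There is a constant $c_0$ such that, as $s\to-\infty$,*
$$\kappa(s)=\frac{2\sqrt3}{5\pi}|s|^{5/2}+\frac32|s|+\frac{\pi}{2\sqrt3}|s|^{-1/2}+O(|s|^{-7/2}),$$
$$\log C(s)=-\frac{|s|^3}{2\pi^2}-\frac{2}{\sqrt3\,\pi}|s|^{3/2}-\frac18\log|s|+c_0+O(|s|^{-3/2}).$$

### Method

A large-$L$ estimate cannot be continued analytically in $s$, but an identity at fixed $L$ can. We prove Theorem 2 for $s\ge2$ by Wiener–Hopf factorization, and show that both sides are real-analytic in $s$.

The only probabilistic input is the formula of [QR], recalled in Section 3. Proposition 4.1 is modelled on the Geronimo–Case–Borodin–Okounkov identity [GC, BO] and its operator proofs [BW, BC]. The series (1.4) resembles the sums over Bethe roots for periodic TASEP [P2, BL], although we use no result about that model.

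## 2. The functions in the formula

### The roots

We have $k(x)=N\mathsf k(s/N^2)$, where $N=(6\pi x)^{1/3}$ and $\mathsf k(y)$ is the positive root of $\mathsf k^3+3y\mathsf k=1$. This root is simple, so $\mathsf k$ is real-analytic on $\mathbb R$. Also $\mathsf k(y)=1-y+O(y^3)$ at $0$.

In this section, $U$ is a sufficiently small complex disc around an arbitrary $s_0\in\mathbb R$, and estimates are uniform in $s\in U$. All the $\lambda_n$ are holomorphic on $U$, satisfy $|\arg\lambda_n|<\pi/8$, and obey
$$\lambda_n=\mu_n-2s+s^2\mu_n^{-1}+O(|s|^3\mu_n^{-2}),\qquad z_{\pm n}=\mu_ne^{\pm i\pi/3}+O(1).\tag{2.1}$$

The numbers $z_{\pm n}-3s$ are the roots of $y^2-\lambda_ny+\lambda_n(\lambda_n+3s)$. Since $\lambda_n(\lambda_n+3s)^2=36\pi^2n^2$, the $\lambda_n$ are distinct, and
$$z(z-3s)^2+36\pi^2n^2=(z+\lambda_n)(z-z_n)(z-z_{-n}).\tag{2.2}$$
For real $s$ we have $\lambda_n+3s>0$, so the two roots of the quadratic have positive sum and positive product. Hence
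$$\lambda_n+s>0,\qquad \operatorname{Re}z_j>3s\ \ (j\neq0),\qquad \operatorname{Re}(\lambda_n+z_j)\ge\Delta(s).\tag{2.3}$$
Moreover $(s-z_n)(s-z_{-n})=(\lambda_n+s)(\lambda_n+4s)$. For real $s$, this vanishes exactly when $s=-(3\pi n)^{2/3}$.

Throughout, $w=\sqrt z$ is the principal root, and
$$\theta(z)=sw-\frac{w^3}3,\qquad S(z)=\frac{2\sinh(\theta/2)}{w}=\Big(s-\frac z3\Big)\prod_{n\ge1}\Big(1+\frac{z(z-3s)^2}{36\pi^2n^2}\Big).$$
The function $S$ is entire of order $3/2$. By (2.2), its zeros, with multiplicity, are the $-\lambda_n$ and the $z_j$. We have $\theta'=(s-z)/(2w)$. At a zero $z\ne0$ of $S$, it follows that
$$\cosh(\theta/2)=\pm1,\qquad S'(z)=\cosh(\theta/2)\,\frac{s-z}{2z}.\tag{2.4}$$

We will use the Euler–Maclaurin estimate
$$\sum_{n\le M}n^p=\frac{(M+\frac12)^{p+1}}{p+1}+\zeta(-p)+o(1),\qquad -1<p<1.\tag{2.5}$$

### The exponent

Put $\nu(k)=(k^3+3sk)/(6\pi)$ and $\mathcal N(k)=\#\{n\ge1:\lambda_n\le k^2\}$.

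**Lemma 2.1.** *The function $\kappa$ in (1.2) is real-analytic on $\mathbb R$, and $\kappa'(0)=-1$. For all real $s$,*
$$\kappa(s)=\lim_{M\to\infty}\int_0^{k(M+1/2)}2k\big(\mathcal N(k)+\tfrac12-\nu(k)\big)\,dk,\tag{2.6}$$
*where $M$ runs over the integers. For $s>0$, $\kappa(s)$ equals the series in (1.1). The function $C$ is positive and real-analytic on $\mathbb R$.*

*Proof.* By (2.1), the series in (1.2) converges uniformly on $U$ and is $O(|s|^3)$ near $0$. This gives the first two claims.

Let $T=k(M+\frac12)$ and $N^3=6\pi(M+\frac12)$. The bracket in (2.6) vanishes at $T$, so integration by parts turns the integral into
$$\frac{T^5}{10\pi}+\frac{sT^3}{6\pi}-\sum_{n\le M}\lambda_n.$$
Using $T=N-s/N+O(N^{-5})$ and then (2.5), the first two terms equal
$$\frac{N^5}{10\pi}-\frac{sN^3}{3\pi}+\frac{s^2N}{2\pi}+o(1)=\sum_{n\le M}\Big(\mu_n-2s+\frac{s^2}{\mu_n}\Big)-(6\pi)^{2/3}\zeta(-\tfrac23)-s-\xi s^2+o(1).$$
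This proves (2.6).

Let $s>0$, and write $\{\cdot\}$ for the fractional part. Almost everywhere, the bracket in (2.6) is
$$\tfrac12-\{\nu\}=\sum_{n\ge1}\frac{\sin(2\pi n\nu)}{\pi n},$$
and the partial sums are uniformly bounded. We may therefore integrate termwise over $[0,T]$.

For $T^2\ge s$, the function $k/(k^2+s)$ decreases on $[T,\infty)$. Integration by parts then gives $\int_T^\infty k\sin(2\pi n\nu)\,dk=O(1/(nT))$. Letting $T\to\infty$, and using $\operatorname{Ai}'(x)=-\frac1\pi\int_0^\infty k\sin(k^3/3+xk)\,dk$, we obtain
$$\kappa(s)=\sum_{n\ge1}\frac2{\pi n}\int_0^\infty k\sin\big(n(k^3/3+sk)\big)\,dk=-2\sum_{n\ge1}n^{-5/3}\operatorname{Ai}'(n^{2/3}s).$$
In particular, $\kappa'$ decays rapidly at $+\infty$. Together with $\kappa'(0)=-1$, this proves the claim about $C$. ∎

### The series

**Lemma 2.2.** *For $|\arg z|\le3\pi/4$ and $|z|\ge1$,*
$$E'(z)/E(z)=-\tfrac14\sqrt z+O(|z|^{-1/2}).\tag{2.7}$$
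*Moreover, $|A_n|+|B_n|+|B_{-n}|\le e^{O(n^{1/3})}$ for large $n$.*

*Proof.* By (2.5),
$$\frac{E'(z)}{E(z)}=\lim_{M\to\infty}\Big(\sum_{n\le M}\frac1{z+\lambda_n}-\frac{\sqrt{\mu_M}}{2\pi}\Big).$$
In the sector, both $|z+\lambda_n|$ and $|z+\mu_n|$ are comparable to $|z|+\mu_n$. Replacing $\lambda_n$ by $\mu_n$ therefore costs $O(\sum_n(|z|+\mu_n)^{-2})=O(|z|^{-1/2})$.

Replacing the new sum by an integral costs at most the total variation $\int_0^\infty|z+\mu|^{-2}d\mu=O(1/|z|)$. That integral is
$$\int_0^M\frac{dx}{z+(6\pi x)^{2/3}}=\frac1{2\pi}\int_0^{\sqrt{\mu_M}}\frac{k^2\,dk}{z+k^2}=\frac{\sqrt{\mu_M}}{2\pi}-\frac{\sqrt z}4+o(1).$$
This proves (2.7). Integrating along rays gives
$$\log|E(z)|=\tfrac12\operatorname{Re}\theta(z)+O(1+|z|^{1/2}),\qquad|\arg z|\le3\pi/4.\tag{2.8}$$
Since $\theta(z_j)$ is purely imaginary, (2.1) and (2.8) give the bound on $B_{\pm n}$.

The quotient $\Psi=S/E$ is entire of order at most $3/2$. On the rays $\arg z=\pm3\pi/4$ we have $\operatorname{Re}\theta>0$ for large $|z|$. Hence (2.8) gives $|\Psi(z)|\le e^{O(1+|z|^{1/2})}$ on these rays.

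Apply the Phragmén–Lindelöf theorem to $\Psi(z)e^{-R\sqrt{-z}}$, with $R$ a large constant, in the sector $|\arg(-z)|\le\pi/4$. This is permitted because the opening is $\pi/2$ and the order is less than $2$. The same type of bound therefore holds on the negative axis. By (2.4),
$$A_n=\frac{2\lambda_n}{\lambda_n+s}\Psi(-\lambda_n)^2,\tag{2.9}$$
which gives the bound on $A_n$. ∎

**Lemma 2.3.** *For each $L>0$, the series (1.4) converges absolutely at non-exceptional $s$ and extends to a real-analytic function of $s\in\mathbb R$. For every compact set of real $s$ there is $\varepsilon>0$ such that, uniformly on that set and in $L\ge1$,*
$$D(s,L)=1+\frac{A_1B_0}{\Delta^2}e^{-\Delta L}+O(e^{-(\Delta+\varepsilon)L}).\tag{2.10}$$
*Furthermore, $A_1B_0>0$.*

*Proof.* With $\omega=\sum_jB_j\delta_{z_j}$, we can write
$$D=\sum_{d\ge0}\frac1{(d!)^2}\sum_{n_1,\dots,n_d\ge1}\int\det\Big[\frac1{\lambda_{n_i}+y_l}\Big]_{i,l\le d}^2\ \prod_{i=1}^dA_{n_i}e^{-L(\lambda_{n_i}+y_i)}\,\omega(dy_i).\tag{2.11}$$
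If $s_0$ is not exceptional, all the $z_j$, $A_n$ and $B_j$ can be taken holomorphic on $U$.

If $s_0=-(3\pi n)^{2/3}$, only the pair $j=\pm n$ is affected. Choose a small circle centred at $s_0$ and contained in $\{\operatorname{Re}y>3s_0\}$. Replace the two atoms at $z_{\pm n}$ by the measure
$$\frac{6y(y-3s)E(y)^2}{y(y-3s)^2+36\pi^2n^2}\,\frac{dy}{2\pi i}$$
on this circle. For $U$ small, the circle encloses $z_{\pm n}$ and no point $-\lambda_{n'}$. The denominator has derivative $3(y-s)(y-3s)$, so the residues at $z_{\pm n}$ are $B_{\pm n}$ whenever $z_n\ne z_{-n}$. The replacement therefore leaves (2.11) unchanged for $s\ne s_0$, and each term is now holomorphic on all of $U$.

In both cases, (2.3) gives a $\delta>0$ with $|\lambda_n+y|\ge\delta$ for all $n$ and all $y\in\operatorname{supp}\omega$. By Hadamard's inequality, the terms of order $d$ have total absolute value at most
$$\frac{d^d\,\Xi^d}{(d!)^2},\qquad \Xi=\delta^{-2}\sum_n|A_ne^{-L\lambda_n}|\int|e^{-Ly}|\,|\omega|(dy).\tag{2.12}$$
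By (2.1) and Lemma 2.2, $\Xi$ is bounded on $U$. This proves convergence and analyticity.

Now take $s\in U$ real. The term $d=0$ and the term $d=1$, $n_1=1$, $y_1=z_0$ are the two displayed in (2.10). By (2.1) and (2.3), every other term has $\operatorname{Re}\sum_i(\lambda_{n_i}+y_i)\ge\Delta+\varepsilon$, for some $\varepsilon>0$. Their sum is thus at most $e^{-(\Delta+\varepsilon)(L-1)}$ times the sum of absolute values at $L=1$. Compactness gives (2.10).

Finally, $E$ is real on $\mathbb R$, and its zeros are simple and lie to the left of $3s$. So $A_1>0$ and $B_0>0$. ∎

## 3. A determinant on a vertical line

Let $p(t)=(4\pi L)^{-1/2}e^{-t^2/(4L)}$, and put
$$H(x,u)=\begin{cases}p(x+u),&x\le0\text{ and }u\le0,\\ p(x-u),&\text{otherwise,}\end{cases}\qquad G(x)=e^{-2L^3/3-L(x+s)}\operatorname{Ai}(L^2+x+s).$$
We use the following known formula. It is [QR, Theorem 4] for a constant barrier; see also [FF, Proposition 2.1]. The determinant is understood as its Fredholm series [QR, Remark 1.1]. For all $s\in\mathbb R$ and $L>0$,
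$$P(s,L)=\sum_{d\ge0}\frac{(-1)^d}{d!}\int_{\mathbb R^d}\det[K(x_i,x_l)]\,dx,\qquad K(x,y)=\int_{\mathbb R}H(x,u)G(u+y)\,du.\tag{3.1}$$

Let $\gamma=1+i\mathbb R$, oriented upwards, and write $\langle f\rangle=\frac1{2\pi i}\int_\gamma f\,dz$. Kernels on $\gamma$ act with respect to $dz/(2\pi i)$. Define
$$a(z)=\frac{e^{-\theta-Lz}}{w},\qquad m(z)=we^{Lz},\qquad r(z)=\frac1{2\pi}\int_{\mathbb R}\frac{k^2e^{-Lk^2}}{z+k^2}\,dk.\tag{3.2}$$

**Lemma 3.1.** *For fixed $L>0$, $P(s,L)$ extends to an entire function of $s$. For real $s$, it equals the Fredholm series $\det(I-\mathcal K)$ on $\gamma$, where*
$$\mathcal K(z,z')=a(z)\,\frac{h(z)-h(z')}{z-z'},\qquad h=m+r.\tag{3.3}$$
*Moreover, $r+m/2$ is entire, and $r(z)=O(1/|z|)$ uniformly on $\mathbb C\setminus(-\infty,0]$.*

*Proof.* Let $F(w)=\int_0^\infty p(t)e^{wt}dt$, so that $F(w)+F(-w)=e^{Lw^2}$. For $\operatorname{Re}w,\operatorname{Re}w'>0$, put
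$$\hat H(w,w')=\iint H(x,u)e^{-wx-w'u}\,dx\,du.$$
The quadrants $(+,+)$, $(+,-)$, $(-,+)$ and $(-,-)$ give absolutely convergent integrals, equal respectively to
$$\frac{F(-w)+F(-w')}{w+w'},\quad\frac{F(w')-F(-w)}{w+w'},\quad\frac{F(w)-F(-w')}{w+w'},\quad\frac{F(w)-F(w')}{w-w'}.$$
Hence
$$\hat H(w,w')=\frac{F(w)+F(w')}{w+w'}+\frac{F(w)-F(w')}{w-w'}=2\,\frac{wF(w)-w'F(w')}{w^2-w'^2}.\tag{3.4}$$
Since $H\ge0$, for $x=\operatorname{Re}w\ge1$ and $x'=\operatorname{Re}w'\ge1$ we have
$$|\hat H(w,w')|\le\hat H(x,x')=O\big(e^{2L(x^2+x'^2)}\big).\tag{3.5}$$

Let $\rho=6L+1$. The Airy integral gives $G(x)=\int e^{-wx}\tau(dw)$, where
$$\tau(dw)=e^{w^3/3-Lw^2-sw}\,\frac{dw}{2\pi i}\qquad\text{on }\operatorname{Re}w=\rho.$$
This density has Gaussian decay, locally uniformly in $s\in\mathbb C$. Insert this representation in (3.1) and expand each determinant over permutations. Fubini's theorem applies by (3.5), and gives
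$$P(s,L)=\sum_{d\ge0}\frac{(-1)^d}{d!}\int\det[\hat H(w_i,w_l)]\prod_{i=1}^d\tau(dw_i).$$
By Hadamard's inequality, this series is entire in $s$.

In each term, move the contours one at a time to the hyperbola $\operatorname{Re}w^2=1$, $\operatorname{Re}w>0$. For $w=x+iy$ with $\rho\le x\le\sqrt{1+y^2}$, (3.5) bounds the integrand, as a function of $w$, by a multiple of $\exp(-\frac23\rho y^2+4Ly^2+O(|y|))$. This justifies the deformation. Substituting $z=w^2$ and using (3.4) gives (3.3), with $h=wF(w)$ plus any constant.

Finally, the Fourier representation of $p$ gives $F(-w)=\frac1{2\pi}\int_{\mathbb R}\frac{we^{-Lk^2}}{w^2+k^2}dk$. Therefore
$$r=p(0)-wF(-w)=-\int_0^\infty p'(t)e^{-wt}dt.$$
Thus $m+r=wF(w)+p(0)$, as required. The function $r+m/2=p(0)+\frac w2(F(w)-F(-w))$ is even and entire in $w$, hence entire in $z$. Since $p'(0)=0$, two integrations by parts give $r=O(|w|^{-2})$ for $\operatorname{Re}w\ge0$. ∎

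## 4. A factorization identity

Let $\Pi_+$ and $\Pi_-=I-\Pi_+$ be the projections of $L^2(\gamma)$ onto the Hardy spaces of $\{\operatorname{Re}z>1\}$ and $\{\operatorname{Re}z<1\}$. Let $\mathscr C$ be the algebra of smooth functions on the circle $\gamma\cup\{\infty\}$, with the $C^\infty$ topology. It contains the Schwartz space $\mathscr S$ of $\gamma$. Let $\mathscr C_+$ and $\mathscr C_-$ be the subalgebras of functions with a bounded holomorphic extension to the right and left half-plane, respectively. Functions also denote the corresponding multiplication operators.

We use three standard facts. After a Cayley transform, they are statements about Fourier series of smooth functions.

* If $v\in\mathscr C_\pm$, then $\Pi_\mp v\Pi_\pm=0$.
* Every $v\in\mathscr C$ with $v(\infty)=0$ splits uniquely as $v_++v_-$, with $v_\pm\in\mathscr C_\pm$ vanishing at $\infty$. The splitting is continuous. In the respective half-planes, $v_\pm(z)=\pm\frac1{2\pi i}\int_\gamma\frac{v(z')}{z-z'}dz'$.
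* For $v\in\mathscr C$, the commutator $[v,\Pi_+]$ has kernel $\frac{v(z)-v(z')}{z-z'}$. It is trace class, and depends continuously on $v$ in trace norm. For $u\in\mathscr C$, we have $\operatorname{tr}(u[v,\Pi_+])=\langle uv'\rangle$, and $\det(I-u[v,\Pi_+])$ is given by its Fredholm series.

**Proposition 4.1.** *Let $a\in\mathscr S$ and $r\in\mathscr C_+$. Let $m$ be smooth and nowhere zero on $\gamma$, with $m$, all its derivatives and $m'/m$ polynomially bounded. Assume $|am|<1/2$, and put*
$$\psi=1-am,\quad \ell=\log\psi,\quad\psi_\pm=e^{\ell_\pm},\quad\alpha=\psi_+^2\,\frac a\psi,\quad\beta=\psi_-^2\Big(\frac{am^2}\psi-r\Big).$$
*Then the Fredholm series of the kernel (3.3) satisfies*
$$\det(I-\mathcal K)=\exp\Big\langle\ell\,\frac{m'}m+\ell_+\ell_-'\Big\rangle\ \det(I-\Pi_+\beta\,\Pi_-\alpha\,\Pi_+).\tag{4.1}$$

*Proof.* **Step 1: reduction to compact support.** Approximate $a$ in $\mathscr S$ by multiplying it by smooth cutoffs with values in $[0,1]$. The left side of (4.1) converges by Hadamard's inequality and dominated convergence, since the difference quotient of $h$ is polynomially bounded. The right side converges by the facts above.

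We may therefore assume that $a$ has compact support. Both sides then involve $m$ only near $\operatorname{supp}a$. So we may cut off $m$ as well, and assume $a,m\in C_c^\infty(\gamma)$, with $m\neq0$ on $\operatorname{supp}a$. Now $\mathcal K=a[h,\Pi_+]$ is trace class.

**Step 2: factorization.** Put $b=m/\psi$, so that $1+ab=1/\psi$ and $|ab|<1$. Define
$$g=b-h=\frac{am^2}\psi-r,\qquad X=I+a\Pi_+b,\qquad Y=\psi\Pi_++\Pi_-.$$
Since $r\in\mathscr C_+$, we have $[h,\Pi_+]=\Pi_-m\Pi_+-\Pi_+h\Pi_-$. Consequently
$$I-\mathcal K=Y+a\Pi_+m\Pi_++a\Pi_+h\Pi_-=XY-a\Pi_+g\Pi_-.\tag{4.2}$$

Direct multiplication shows that $I+\Pi_+ab\,\Pi_+=\Pi_-+\Pi_+\psi^{-1}\Pi_+$ has inverse $\Pi_-+\psi_+\Pi_+\psi_-$. Hence $X=I+(a\Pi_+)(\Pi_+b)$ is invertible. So is $Y=\psi_-(\psi_+\Pi_++\psi_-^{-1}\Pi_-)$, and
$$X^{-1}a\Pi_+=a\psi_+\Pi_+\psi_-,\qquad Y^{-1}=(\psi_+^{-1}\Pi_++\psi_-\Pi_-)\psi_-^{-1}.\tag{4.3}$$
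By (4.2) and (4.3),
$$\det(I-\mathcal K)=\det(XY)\,\det\big(I-Y^{-1}a\psi_+\Pi_+\cdot\Pi_+\psi_-g\Pi_-\big).$$
Move the trace class factor $\Pi_+\psi_-g\Pi_-$ to the front, and use $\Pi_-Y^{-1}=\psi_-\Pi_-\psi_-^{-1}$. The last determinant becomes $\det(I-\Pi_+\beta\Pi_-\alpha\Pi_+)$.

**Step 3: the factor $\det(XY)$.** For $t\in[0,1]$, now let
$$X=I+ta\Pi_+b,\qquad\psi=\frac1{1+tab},\qquad Y=\psi\Pi_++\Pi_-,\qquad\ell=\log\psi,$$
with $a$ and $b$ fixed. At $t=1$ these are the previous objects, and (4.3) holds for all $t$. The operator
$$XY-I=ta\,(\Pi_+b\Pi_--\Pi_-b\psi\Pi_+)$$
is smooth in trace norm and vanishes at $t=0$.

Write a dot for $\partial_t$. Then $\partial_t\log\det(XY)=\operatorname{tr}(X^{-1}\dot X+\dot YY^{-1})$. By (4.3),
$$X^{-1}\dot X+\dot YY^{-1}=a\psi_+\Pi_+\psi_-b+\dot\ell\,\psi_-\Pi_+\psi_-^{-1}.$$
Apply $u\Pi_+v=uv\Pi_+-u[v,\Pi_+]$ to both terms. The multiples of $\Pi_+$ cancel because $\dot\ell=-ab\psi$. The trace formula then gives
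$$\partial_t\log\det(XY)=-\big\langle a\psi_+(\psi_-b)'+\dot\ell\,\psi_-(\psi_-^{-1})'\big\rangle=\big\langle\dot\ell\,(b'/b+2\ell_-')\big\rangle.$$

We have $\langle\dot\ell\ell'\rangle=0$, since the integrand is $(ab)'$ times a function of $ab$ holomorphic in the unit disc. Also $\langle\dot\ell_\pm\ell_\pm'\rangle=0$ by Cauchy's theorem. Hence
$$2\langle\dot\ell\ell_-'\rangle=\langle\dot\ell(\ell_-'-\ell_+')\rangle=\langle\dot\ell_+\ell_-'-\dot\ell_-\ell_+'\rangle=\partial_t\langle\ell_+\ell_-'\rangle.$$
Integrating in $t$ gives $\det(XY)=\exp\langle\ell b'/b+\ell_+\ell_-'\rangle$ at $t=1$. There $b'/b=m'/m-\ell'$ on $\operatorname{supp}a$, and $\langle\ell\ell'\rangle=0$. This proves (4.1). ∎

## 5. The exact formula for $s\ge2$

Let $s\ge2$, and take $a,m,r$ from (3.2). Then
$$am=e^{-\theta},\qquad\psi=1-e^{-\theta}=e^{-\theta/2}wS,\qquad \frac{m'}m=L+\frac1{2z}.$$
For $\operatorname{Re}z\le1$,
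$$\operatorname{Re}\theta=\operatorname{Re}w\,\Big(s+\frac{|z|-2\operatorname{Re}z}3\Big)\ge\operatorname{Re}w\,\Big(s-1+\frac{|z|}3\Big).\tag{5.1}$$
On $\gamma$ we have $\operatorname{Re}w\ge1$. So $a\in\mathscr S$ and $|am|\le e^{-4/3}<1/2$. Moreover, $\ell$ is bounded in $\mathscr S$ for $s\ge2$, and tends to $0$ in $\mathscr S$ as $s\to\infty$.

In the variable $1/z$, the integral defining $r$ is smooth up to $1/z=0$, because $|1+k^2/z|\ge1$ for $\operatorname{Re}z\ge1$. Thus $r\in\mathscr C_+$, and Proposition 4.1 applies. We evaluate its two factors.

**Lemma 5.1.** *The exponential factor in (4.1) equals $C(s)e^{-\kappa(s)L}$.*

*Proof.* The Airy integral gives $\langle e^{-n\theta}\rangle=-2n^{-2/3}\operatorname{Ai}'(n^{2/3}s)$. Expanding the logarithm and using Lemma 2.1, we get $\langle\ell\rangle=-\kappa(s)$. It remains to show that
$$Q(s):=\Big\langle\frac\ell{2z}+\ell_+\ell_-'\Big\rangle=\log C(s).$$

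Put $u=\partial_s\ell=w/(e^\theta-1)$ and $\eta=\langle u/z\rangle=u_-(0)$. The $z$-derivative of $\ell$ is $\ell'=\frac{s-z}{2z}u$. By uniqueness of the splitting,
$$\ell_+'=\frac{(s-z)u_++s\eta}{2z},\qquad\ell_-'=\frac{(s-z)u_--s\eta}{2z}.$$
Indeed, these functions add up to $\ell'$ and vanish at infinity, and the second has no pole at $0$. It follows that
$$\partial_s\langle\ell_+\ell_-'\rangle=\langle u_+\ell_-'-u_-\ell_+'\rangle=-\frac{s\eta^2}2.$$
Also $0=2\langle\ell'\rangle=s\eta-\langle u\rangle=s\eta+\kappa'(s)$. Therefore
$$Q'(s)=\frac\eta2-\frac{s\eta^2}2=-\frac{\kappa'(s)(1+\kappa'(s))}{2s}.$$
Since $Q(s)\to0$ as $s\to\infty$, we conclude that $Q=\log C$. ∎

**Lemma 5.2.** *We have $\det(I-\Pi_+\beta\,\Pi_-\alpha\,\Pi_+)=D(s,L)$.*

*Proof.* **Step 1: the Wiener–Hopf factors.** Define $\tilde E=S/\psi_-$ on $\operatorname{Re}z\le1$, and $\tilde E=e^{\theta/2}\psi_+/w$ on $\operatorname{Re}z\ge1$. The two definitions agree on $\gamma$, so $\tilde E$ is entire. Its order is at most $3/2$.

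Since $\operatorname{Re}z_j\ge3s>1$, the zeros of $\tilde E$ are exactly the $-\lambda_n$, and they are simple. Hadamard's factorization theorem gives $\tilde E=qe^{q_1z}E$ with constants $q\ne0$ and $q_1$. As $z\to+\infty$, we have $\tilde E'/\tilde E=-\sqrt z/4+o(1)$. Comparison with (2.7) shows that $q_1=0$. Hence
$$\psi_-=\frac S{qE},\qquad\psi_+=q\,e^{-\theta/2}wE.\tag{5.2}$$

**Step 2: the poles.** We have
$$\alpha=\psi_+^2\frac{e^{-Lz}}{w(e^\theta-1)},\qquad\beta=\psi_-^2\Big(\frac{we^{Lz}}{e^\theta-1}-r\Big)=\psi_-^2\Big(e^{Lz}\,\frac{\cosh(\theta/2)}{S}-\big(r+\tfrac m2\big)\Big).$$
The function $\alpha$ is meromorphic in $\operatorname{Re}z>1$, with simple poles at the $z_j$.

Both $\cosh(\theta/2)$ and $r+m/2$ are entire in $z$, the latter by Lemma 3.1. So the branch cut of $\beta$ cancels, and $\beta$ is meromorphic in $\operatorname{Re}z<1$, with simple poles at the $-\lambda_n$. By (2.4) and (5.2),
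$$\operatorname*{Res}_{z_j}\alpha=-q^2B_je^{-Lz_j},\qquad\operatorname*{Res}_{-\lambda_n}\beta=-q^{-2}A_ne^{-L\lambda_n}.$$

**Step 3: closing the contours.** Consider the curves $|\theta|=(2M+1)\pi$, for large integers $M$. The map $(z(z-3s)^2)^{1/3}$ is conformal near infinity and asymptotic to $z$, and it sends these curves to circles. So they are simple closed curves whose length, and whose distance from the origin, are both of order $M^{2/3}$.

On these curves $\operatorname{dist}(\theta,2\pi i\mathbb Z)\ge\pi$. Hence $(e^{\theta}-1)^{-1}$ and $(1-e^{-\theta})^{-1}$ are bounded there, uniformly in $M$. On the arc in $\operatorname{Re}z\ge1$, this gives $\alpha=O(|z|^{-1/2})$. On the arc in $\operatorname{Re}z\le1$, it gives
$$\beta=O\big(|z|^{-1}+|z|^{1/2}e^{L\operatorname{Re}z-\operatorname{Re}\theta}\big).$$
If $\operatorname{Re}z\le-|z|/2$, the exponent is at most $-L|z|/2$, by (5.1). Otherwise $\operatorname{Re}w\ge|z|^{1/2}/2$, and the exponent is at most $L-|z|^{3/2}/6$.

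Thus $\alpha$ and $\beta$ tend to zero uniformly on their respective arcs. Closing the Cauchy integrals for $\beta_+$ and $\alpha_-$ gives
$$\beta_+=-q^{-2}\sum_{n\ge1}A_ne^{-L\lambda_n}f_n,\qquad\alpha_-=q^2\sum_{j\in\mathbb Z}B_je^{-Lz_j}g_j,$$
where $f_n(z)=1/(z+\lambda_n)$ and $g_j(z)=1/(z_j-z)$.

**Step 4: the determinant.** The operators $-\Pi_+\beta\Pi_-=[\beta_+,\Pi_+]$ and $\Pi_-\alpha\Pi_+=[\alpha_-,\Pi_+]$ have kernels
$$q^{-2}\sum_nA_ne^{-L\lambda_n}f_n(z)f_n(z')\qquad\text{and}\qquad q^2\sum_jB_je^{-Lz_j}g_j(z)g_j(z').$$
Both sums converge in trace norm by Lemma 2.2, and $\langle f_ng_j\rangle=1/(\lambda_n+z_j)$.

Truncate both sums. The determinant is then the finite determinant $\det(I+\mathsf A\mathsf C\mathsf B\mathsf C^{\mathsf T})$, where
$$\mathsf A=\operatorname{diag}(A_ne^{-L\lambda_n}),\qquad\mathsf B=\operatorname{diag}(B_je^{-Lz_j}),\qquad\mathsf C_{nj}=\frac1{\lambda_n+z_j}.$$
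Expanding in principal minors and applying the Cauchy–Binet formula gives the corresponding truncation of (1.4). Trace norm convergence and Lemma 2.3 allow us to remove the truncation. ∎

## 6. Proofs of the theorems

### Proof of Theorem 2

Fix $L>0$. Lemma 3.1, Proposition 4.1 and Lemmas 5.1 and 5.2 prove the identity for $s\ge2$. Its left side is real-analytic in $s\in\mathbb R$ by Lemma 3.1. Its right side is real-analytic by Lemmas 2.1 and 2.3. The identity therefore holds for all real $s$. ∎

### Proof of Theorem 1

Theorem 2 and (2.10) give the estimate uniformly on compact sets of $s$. They also give optimality, with the positive constant $A_1B_0/\Delta^2$. It remains to prove uniformity for $s\ge2$.

In that range $\ell$ is bounded in $\mathscr S$. So $\psi_\pm$ are bounded in their half-planes, uniformly in $s$. By (2.9) and (5.2),
$$q^{-2}A_n=\frac{2\lambda_n}{\lambda_n+s}\psi_-(-\lambda_n)^2=O(1),\qquad q^2B_j=\frac{2\psi_+(z_j)^2}{z_j-s}=O(1/s).$$
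Furthermore, $\lambda_1\le\mu_1$ and $\operatorname{Re}z_{\pm n}=3s+\lambda_n/2$. We also have
$$\sum_ne^{-\lambda_n/2}\le\int_0^\infty e^{-k^2/2}\nu'(k)\,dk=O(s).$$
For $L\ge1$, these bounds give
$$\sum_n|q^{-2}A_n|e^{-L\lambda_n}=O(se^{-L\lambda_1}),\qquad\sum_j|q^2B_je^{-Lz_j}|=O(e^{-3sL}).$$
Take $\delta=3s$ in (2.12). Then $\Xi=O(e^{-\Delta L})$, and so $D=1+O(e^{-\Delta L})$, uniformly in $s\ge2$ and $L\ge1$. ∎

### Proof of Theorem 3

Let $\sigma=-s>0$ and $\lambda(x)=k(x)^2$. Split the integral (2.6) at $k=\sqrt{3\sigma}$. Below this point $\mathcal N=0$, and above it we substitute $x=\nu(k)$. This gives
$$\kappa(s)=\frac{2\sqrt3}{5\pi}\sigma^{5/2}+\frac32\sigma+\int_0^\infty\big(\tfrac12-\{x\}\big)\lambda'(x)\,dx.$$

By scaling, $\lambda(x)=\sigma\Lambda(\sigma^{-3/2}x)$, where $\Lambda$ is the function $\lambda$ for $s=-1$. It is smooth on $[0,\infty)$, with $\Lambda'(0)=2\pi\sqrt3$ and $\Lambda^{(j)}(x)=O((1+x)^{2/3-j})$. Three integrations by parts turn the last integral into
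$$\frac{\lambda'(0)}{12}+\frac{\sigma^{-5}}{24}\int_0^\infty\{x\}^2(1-\{x\})^2\,\Lambda^{(4)}(\sigma^{-3/2}x)\,dx.$$
The first term is $\frac\pi{2\sqrt3}\sigma^{-1/2}$ and the second is $O(\sigma^{-7/2})$. This proves the expansion of $\kappa$.

Differentiating under the integral shows that the $\sigma$-derivative of the second term is $O(\sigma^{-9/2})$. Hence
$$-\kappa'(s)=\frac{\sqrt3}\pi\sigma^{3/2}+\frac32-\frac{\pi}{4\sqrt3}\sigma^{-3/2}+O(\sigma^{-9/2}).$$
By (1.3),
$$\frac{d}{d\sigma}\log C(-\sigma)=-\frac{\kappa'(1+\kappa')}{2\sigma}=-\frac{3\sigma^2}{2\pi^2}-\frac{\sqrt3}\pi\sigma^{1/2}-\frac1{8\sigma}+O(\sigma^{-5/2}).$$
Integrating gives the expansion of $\log C$. ∎

## References

[BC] E. L. Basor and Y. Chen, A note on Wiener–Hopf determinants and the Borodin–Okounkov identity, *Integral Equations Operator Theory* 45 (2003), 301–308.

[BL] J. Baik and Z. Liu, Fluctuations of TASEP on a ring in relaxation time scale, *Comm. Pure Appl. Math.* 71 (2018), 747–813.

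[BO] A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, *Integral Equations Operator Theory* 37 (2000), 386–396.

[BW] E. L. Basor and H. Widom, On a Toeplitz determinant identity of Borodin and Okounkov, *Integral Equations Operator Theory* 37 (2000), 397–401.

[CP] L. Chen and F. Pu, Gumbel fluctuations of the maximum of the Airy₁ process, arXiv:2611.23658.

[FF] P. L. Ferrari and R. Frings, On the spatial persistence for Airy processes, *J. Stat. Mech.* (2013), P02001; arXiv:1209.6341.

[FL] P. L. Ferrari and M. Liu, Exact decay of the persistence probability in the Airy₁ process, arXiv:2402.10661.

[GC] J. S. Geronimo and K. M. Case, Scattering theory and polynomials orthogonal on the unit circle, *J. Math. Phys.* 20 (1979), 299–310.

[P1] S. Prolhac, Comment on the paper "Exact decay of the persistence probability in the Airy₁ process" by Ferrari and Liu, arXiv:2412.09660.

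[P2] S. Prolhac, Finite-time fluctuations for the totally asymmetric exclusion process, *Phys. Rev. Lett.* 116 (2016), 090601.

[QR] J. Quastel and D. Remenik, Local behavior and hitting probabilities of the Airy₁ process, *Probab. Theory Related Fields* 157 (2013), 605–634; arXiv:1201.4709.
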